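\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\alg}{\mathrm{alg}}

\begin{document}

\title{Jacobi inversion via rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C30, 14K30, 14J42, 14J32}
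\keywords{Abel-Jacobi map, generalized Hodge conjecture, hyperk\"ahler manifolds, elliptic fibrations}

\begin{abstract}
We prove the surjectivity of Abel-Jacobi maps, predicted by the generalized Hodge conjecture, for hyperk\"ahler manifolds of arbitrary deformation type with enough uniruled divisors, and for a large class of elliptic Calabi-Yau manifolds. The same methods give the Hodge conjecture for $2$-cycles on the latter in dimension at least five. They also show that enough exceptional divisors force the whole odd cohomology of a hyperk\"ahler manifold to be supported on a divisor.
\end{abstract}

\maketitle

\section*{Introduction}

Deformation theory has led to a good understanding of the Abel-Jacobi map near a given subvariety. Fiorenza and Manetti \cite{FM} realized it as a morphism of deformation theories whose obstruction map is the semiregularity map, cf. \cite{Bl,BF,Pr}. The question in the background of the subject is global: which points of the intermediate Jacobian come from families of cycles?

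Let $X$ be a complex projective manifold of dimension $d$. Denote by
\[ J^p_{\alg}(X)\subseteq J^p(X)=\frac{H^{2p-1}(X,\C)}{F^pH^{2p-1}(X,\C)+H^{2p-1}(X,\Z)}\]
the Abel-Jacobi image of the algebraically trivial cycles of codimension $p$. The generalized Hodge conjecture \cite{Gr} predicts \emph{Jacobi inversion}, i.e., the equality $J^p_{\alg}(X)=J^p(X)$, whenever $H^{2p-1}=H^{p,p-1}\oplus H^{p-1,p}$. For $p=2$ and $p=d-1$ this condition is simply $h^{3,0}(X)=0$. In these two cases the prediction holds when $\CH_0(X)$ is supported on a surface, by Bloch and Srinivas \cite{BS}.

Hyperk\"ahler manifolds, and strict Calabi-Yau manifolds of dimension $d\ge 4$, satisfy $h^{3,0}=0$, but their group $\CH_0$ is not supported on any proper subvariety. Markman \cite{Ma23} proved Jacobi inversion in codimension $2$ for manifolds of generalized Kummer type, by deforming universal sheaves of moduli spaces on an abelian surface; see \cite{Vo22,FF,WW} for later developments. The generalized Hodge conjecture has also been obtained recently for abelian varieties with complex multiplication \cite{OAI}. Both results depend on explicit models for the varieties involved.

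Here we use rational curves in place of explicit models, according to the following picture. A class $a\in H^3(X,\Q)$ which annihilates $J^{d-1}_{\alg}(X)$ vanishes on every surface mapping to $X$. Whatever its Hodge type, such a class behaves like a holomorphic $3$-form. It satisfies the Hodge-Riemann inequality on every subvariety, and on a ruled variety it comes from the base of the ruling. Hence it must vanish if $X$ has sufficiently positive uniruled divisors. There is a dual phenomenon on hyperk\"ahler manifolds: the monodromy reflection in an exceptional divisor does not change the restriction of a class to the generic point, while a suitable product of reflections has no fixed vectors in odd cohomology.

This picture leads to three results.
\begin{enumerate}
\item[(A)] Let $X$ be a projective hyperk\"ahler manifold of dimension $2n\ge4$, of any deformation type. If some linear combination of uniruled prime divisors has positive Beauville-Bogomolov square, then
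\[ J^{2n-1}_{\alg}(X)=J^{2n-1}(X),\]
and families of rational curves suffice to generate this torus (Theorem~\ref{thm.A}). By semiregularity, a uniruled prime divisor proportional to the polarization on one member of a polarized family gives the conclusion for all members (Corollary~\ref{cor.family}).

\item[(B)] If some linear combination of prime exceptional divisors has positive square, then the whole odd cohomology of $X$ is supported on a divisor (Theorem~\ref{thm.B}). In particular $J^2_{\alg}(X)=J^2(X)$, and the Lefschetz standard conjecture holds in degree $3$. If moreover $b_3(X)\neq0$, an algebraic cycle embeds the transcendental part of $H^2(X)$ in the cohomology of the square of a curve (Corollary~\ref{cor.B}).

\item[(C)] Let $X$ have trivial canonical bundle and an elliptic fibration with a section, over a smooth rationally connected base with big anticanonical bundle. Then $J^{d-1}_{\alg}(X)=J^{d-1}(X)$ if $d\ge4$, and the Hodge conjecture holds for $2$-cycles if $d\ge5$ (Corollary~\ref{cor.CY}). The first conclusion also holds for every fourfold, and the second for every fivefold, containing a big divisor with uniruled components (Theorem~\ref{thm.big}).
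\end{enumerate}

These results fall short of Jacobi inversion for all manifolds with trivial canonical bundle and $h^{3,0}=0$. The existence of uniruled divisors is a hypothesis in (A), although it is expected on every projective hyperk\"ahler manifold, cf. \cite{CMP}. The hypothesis of (B) forces the Picard number to be at least $2$. Among the known deformation types only the generalized Kummer one has odd cohomology, and there Jacobi inversion and the consequences listed in (B) follow from \cite{Ma23,Vo22}. What is gained in (A) and (B) is that nothing is assumed about the deformation type.

Several ideas are borrowed. The treatment of zero-cycles is that of Mumford \cite{Mu} and Bloch-Srinivas \cite{BS}, and the filtration by dimension of supports is studied in \cite{Vi}. The combination of bigness with the Hodge-Riemann relations is due to Voisin \cite{Vo10}. The forms on $H^3$ in Section~\ref{sec.forms} appear in work of O'Grady and Voisin \cite{OG,Vo22}. The reflections in Section~\ref{sec.reflections} are Markman's \cite{Ma10,Ma13}, and the eigenvalue computation there is akin to Oguiso's \cite{Og}.

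\tableofcontents

\section{Notational setup}

We work over $\C$. By a manifold we mean a connected smooth projective variety; only Kuranishi families will have nonprojective fibres. Cohomology and Chow groups have rational coefficients unless otherwise stated. For a morphism $e\colon Y\to X$ we write $a|_Y=e^*a$. For a subvariety $Z\subseteq X$ we denote by $\widetilde Z$ any resolution of its singularities.

\begin{definition}
Let $X$ be a manifold and let $k\ge1$.
\begin{enumerate}
\item $N^1H^k(X)$ is the space of classes in $H^k(X)$ vanishing on a nonempty Zariski open subset.
\item $T^k(X)$ is the space of classes $a\in H^k(X)$ such that $a|_Y=0$ for every morphism $Y\to X$ from a manifold of dimension $<k$. We call its elements \emph{transcendental}.
\end{enumerate}
\end{definition}

By \cite[Cor. 8.2.8]{De74}, $N^1H^k(X)$ is the sum of the images of the Gysin maps $H^{k-2}(\widetilde D)\to H^k(X)$, where $D$ ranges over prime divisors. Thus both $N^1H^k(X)$ and $T^k(X)$ are Hodge substructures. Transcendental classes are preserved by pullback. The annihilator of $T^k(X)$ in $H_k(X)$ is the sum of the images of the groups $H_k(Y)$ with $\dim Y<k$.

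\begin{lemma}\label{lem.dictionary}
Let $X$ be a manifold of dimension $d$.
\begin{enumerate}
\item If $T^3(X)=0$, then $J^{d-1}_{\alg}(X)=J^{d-1}(X)$.
\item If $T^4(X)=0$, then every Hodge class in $H^{2d-4}(X)$ is algebraic.
\item If $N^1H^3(X)=H^3(X)$, then $J^2_{\alg}(X)=J^2(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), $H^{2d-3}(X)$ is the sum of the Gysin images of $H^1(Y_i)$ for finitely many surfaces $Y_i\to X$. Hence $\prod_i\Pic^0(Y_i)\to J^{d-1}(X)$ is surjective. This is the Abel-Jacobi map on the direct images of algebraically trivial divisors. Case (3) is identical, with resolutions of divisors in place of surfaces.

In case (2), $H^{2d-4}(X)$ is a quotient of a finite sum of Tate twists of Hodge structures $H^2(Y)$ with $\dim Y=3$ and $H^0(Y)$ with $\dim Y=2$. Hodge classes lift to this sum by semisimplicity, and we apply the Lefschetz $(1,1)$ theorem.
\end{proof}

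\section{Transcendental classes and zero-cycles}

A cycle $\Gamma$ of dimension $\dim Y+r$ on a product of manifolds $Y\times X$ induces maps $\Gamma^*\colon H^k(X)\to H^{k-2r}(Y)$. When $r=0$ it also induces $\Gamma_*\colon\CH_0(Y)\to\CH_0(X)$.

\begin{lemma}\label{lem.corr}
If $r=0$, then $\Gamma^*T^k(X)\subseteq T^k(Y)$. If $r>0$, then $\Gamma^*T^k(X)=0$.
\end{lemma}

\begin{proof}
Let $a\in T^k(X)$ and let $S\to Y$ be a morphism from a manifold of dimension $s$. The pullback of $\Gamma$ to $S\times X$ is represented by a cycle $\sum m_iW_i$ of dimension $s+r$. If $p_i\colon\widetilde W_i\to S$ are the projections, then
\[ (\Gamma^*a)|_S=\sum_i m_i\,p_{i*}\bigl(a|_{\widetilde W_i}\bigr),\]
which vanishes when $s+r<k$. This proves the first statement.

For the second we may assume $k\ge2r$. Take for $S$ a smooth complete intersection of ample divisors in $Y$, of dimension $\min(k-2r,\dim Y)$. Then $s+r<k$, and $H^{k-2r}(Y)\to H^{k-2r}(S)$ is injective by the weak Lefschetz theorem.
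\end{proof}

\begin{lemma}\label{lem.mumford}
\hfill
\begin{enumerate}
\item If $r=0$ and $\Gamma_*[y]=0$ in $\CH_0(X)$ for general $y\in Y$, then $\Gamma^*T^k(X)=0$.
\item A birational morphism of manifolds $\mu\colon X'\to X$ induces an isomorphism $T^k(X)\cong T^k(X')$.
\item If $\CH_0(X)$ is supported on a closed subset $Z$ of dimension $<k$, then $T^k(X)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Bloch-Srinivas principle \cite{BS}, \cite[Thm. 10.19]{Vo03}, $\Gamma$ is rationally equivalent to a cycle supported on $D\times X$, for some divisor $D\subset Y$. Since we use rational coefficients, this cycle is a sum of direct images of cycles $\Gamma_i$ on $\widetilde D_i\times X$, where the $D_i$ are the components of $D$. As $\dim\Gamma_i=\dim D_i+1$, Lemma~\ref{lem.corr} gives $\Gamma_i^*T^k(X)=0$.

(2) Both $\mu^*$ and $\mu_*$ preserve transcendental classes, and $\mu_*\mu^*=\Id$. Apply (1) to the correspondence $\Id-\mu^*\mu_*$.

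(3) By \cite{BS} the diagonal is rationally equivalent to $\Gamma_1+\Gamma_2$, with $\Gamma_1$ supported on $X\times Z$ and $\Gamma_2$ supported on $D\times X$ for a divisor $D$. The map $\Gamma_1^*$ factors through the cohomology of resolutions of the components of $Z$, and so it kills $T^k(X)$. The same holds for $\Gamma_2^*$ by (1).
\end{proof}

Fix a very ample class $h$ on $X$. For $a\in T^k(X)\otimes\C$ of pure type $(p,q)$ and a cycle $Z$ of dimension $m\ge k$ we set
\[ Q(a,Z)=(-1)^{k(k-1)/2}\,i^{\,p-q}\int_Z a\,\bar a\,h^{m-k}.\]
This number depends linearly on the homology class of $Z$.

\begin{lemma}\label{lem.positivity}
If $Z$ is effective, then $Q(a,Z)\ge0$. If $Z$ is a smooth subvariety, then $Q(a,Z)=0$ if and only if $a|_Z=0$.
\end{lemma}

\begin{proof}
We may assume $Z$ irreducible. Let $W\subseteq\widetilde Z$ be the inverse image of the intersection of $m-k$ general hyperplanes. It is smooth of dimension $k$, and $\int_Za\bar ah^{m-k}=\int_Wa\bar a$. The class $a|_W$ vanishes on every smooth divisor of $W$, so it is primitive for every polarization of $W$. By the Hodge-Riemann relations $Q(a,Z)\ge0$, with equality exactly when $a|_W=0$. If $Z$ is smooth we take $\widetilde Z=Z$, and then $H^k(Z)\to H^k(W)$ is injective.
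\end{proof}

\begin{corollary}\label{cor.generic}
We have $T^k(X)\cap N^1H^k(X)=0$.
\end{corollary}

\begin{proof}
We may assume $k\le d=\dim X$. Let $a$ be a class of pure type in the complexified intersection. Write $a=\sum j_{i*}b_i$, where $j_i\colon\widetilde D_i\to X$ are resolutions of prime divisors. Then
\[ \int_Xa\,\bar a\,h^{d-k}=\sum_i\int_{\widetilde D_i}b_i\,\bar a\,h^{d-k}=0,\]
because $d-k$ general hyperplanes cut out in $\widetilde D_i$ a smooth variety of dimension $k-1$, on which $\bar a$ vanishes. By Lemma~\ref{lem.positivity}, $a=0$.
\end{proof}

\section{A Lefschetz theorem for big divisors}

The weak Lefschetz theorem fails for the resolution of a singular divisor, even an ample one. For transcendental classes it survives, and bigness is enough.

\begin{proposition}\label{prop.lefschetz}
Let $X$ be a manifold of dimension $d>k$ and let $D$ be an effective divisor. Assume that $a\in T^k(X)$ vanishes on a resolution of every component of $D$.
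\begin{enumerate}
\item If $mD\sim Y+E$, with $Y$ a smooth divisor and $E$ effective, then $a|_Y=0$.
\item If $D$ is big, then $a=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Hodge components of $a$ satisfy the same vanishing conditions, so we may argue with a class of pure type. Then $0=mQ(a,D)=Q(a,Y)+Q(a,E)$, and (1) follows from Lemma~\ref{lem.positivity}. If $D$ is big, Kodaira's lemma allows us to take $Y$ very ample, and then $H^k(X)\to H^k(Y)$ is injective.
\end{proof}

\begin{theorem}\label{thm.big}
Let $X$ be a manifold of dimension $d\ge2$ containing an effective big divisor whose components are all uniruled. Then $T^{d-1}(X)=0$. In particular, if $d=4$ then $J^3_{\alg}(X)=J^3(X)$, and if $d=5$ then every Hodge class in $H^6(X)$ is algebraic.
\end{theorem}

\begin{proof}
Let $D_i$ be a component of the divisor. Every point of $\widetilde D_i$ lies on a rational curve, so $\CH_0(\widetilde D_i)$ is supported on an ample divisor, which has dimension $d-2$. By Lemma~\ref{lem.mumford} we have $T^{d-1}(\widetilde D_i)=0$. Now apply Proposition~\ref{prop.lefschetz} and Lemma~\ref{lem.dictionary}.
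\end{proof}

\section{Fibrations with a big discriminant}

The divisor swept out by the singular fibres of a fibration is never big. However, in degrees not exceeding the dimension of the base, it is enough that its image be big.

\begin{theorem}\label{thm.fibration}
Let $f\colon X\to B$ be a surjective morphism of manifolds with connected fibres, with $0<m=\dim B<\dim X$. Let $\Delta\subset B$ be an effective big divisor. Assume that, for every $y$ in the support of $\Delta$, all the points of $f^{-1}(y)$ have the same class in $\CH_0(X)$. Then
\[ T^k(X)=f^*T^k(B)\qquad\text{for } 1\le k\le m.\]
\end{theorem}

\begin{proof}
Let $s\colon S\hookrightarrow X$ be a smooth complete intersection of ample divisors, of dimension $m$. The map $g=fs$ is generically finite, say of degree $\delta$. Set
\[ t=\frac1\delta\,g_*s^*\colon H^k(X)\to H^k(B).\]
Then $tf^*=\Id$, and $t$ preserves transcendental classes by Lemma~\ref{lem.corr}. It is therefore sufficient to prove that every $a\in T^k(X)$ with $t(a)=0$ vanishes.

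The map $\Id-f^*t$ is induced by a correspondence which acts on points by
\[ [x]\mapsto[x]-\frac1\delta\,s_*g^*[f(x)].\]
The subtracted term is represented by a cycle of degree one supported on the fibre through $x$, by refined pullback \cite[Ch. 6]{Fu}. Hence the correspondence kills every point of $f^{-1}(\Delta)$. By Lemma~\ref{lem.mumford}, the class $a=a-f^*t(a)$ vanishes on a resolution of every component of $f^*\Delta$.

Choose a dense open subset $V\subseteq B$ over which $f$ is smooth, and set $U=f^{-1}(V)$. Write a multiple of $\Delta$, up to linear equivalence, as $A+E$ with $E$ effective and $A$ a general member of a very ample system. By Bertini's theorem $Y=f^{-1}(A)$ is smooth, and Proposition~\ref{prop.lefschetz} gives $a|_Y=0$.

The Leray spectral sequences of $U\to V$ and of $U\cap Y\to V\cap A$ degenerate at $E_2$ by \cite{De68}. On the graded pieces of $H^k$, restriction induces the maps
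\[ H^j(V,R^{k-j}f_*\Q)\to H^j(V\cap A,R^{k-j}f_*\Q).\]
These are injective for $j\le m-1$, because the pair $(V,V\cap A)$ is $(m-1)$-connected for a general hyperplane section $A$ of a smooth quasi-projective variety \cite[Part II, 1.2]{GM}. Since $k\le m$ and $a|_Y=0$, the class $a|_U$ lies in the last step of the Leray filtration. In other words $a|_U=f^*c$ for some $c\in H^k(V)$.

The map $g$ is proper, so $t$ is also defined over $V$ and commutes with restriction. Thus $c=t(a)|_V=0$. We conclude that $a\in N^1H^k(X)$, and so $a=0$ by Corollary~\ref{cor.generic}.
\end{proof}

\begin{corollary}\label{cor.weierstrass}
Let $L$ be a big line bundle on a manifold $B$. Let $W\to B$ be a Weierstrass fibration
\[ y^2z=x^3+\alpha xz^2+\beta z^3,\qquad \alpha\in H^0(B,L^4),\quad\beta\in H^0(B,L^6),\]
with smooth general fibre, and assume that $W$ has canonical singularities. Then $T^k(X)\cong T^k(B)$ for every manifold $X$ birational to $W$ and every $1\le k\le\dim B$.
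\end{corollary}

\begin{proof}
By Lemma~\ref{lem.mumford} we may assume that there is a birational morphism $\mu\colon X\to W$. The discriminant $\Delta\in|L^{12}|$ is big, and the fibre $C$ of $W$ over a point of $\Delta$ is an irreducible rational curve.

The fibres of a resolution of canonical singularities are rationally chain connected, by Hacon and McKernan \cite{HM}. Hence all the points of $\mu^{-1}(w)$ have the same class $c(w)\in\CH_0(X)$. Choose an irreducible curve in $X$ mapping onto $C$. Its normalization is a finite cover of the normalization $\PP^1$ of $C$. The fibres of this cover are rationally equivalent, and so $c(w)$ is constant for $w\in C$. Theorem~\ref{thm.fibration} now applies.
\end{proof}

\begin{corollary}\label{cor.CY}
Let $X$ be a manifold of dimension $d$ with trivial canonical bundle, and let $X\to B$ be an elliptic fibration with a section. Assume that $B$ is smooth and rationally connected and that $-K_B$ is big; for instance, $B$ may be any toric or weak Fano manifold. Then $T^k(X)=0$ for $1\le k<d$. In particular:
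\begin{enumerate}
\item if $d\ge4$, then $J^{d-1}_{\alg}(X)=J^{d-1}(X)$;
\item if $d\ge5$, then every Hodge class in $H^{2d-4}(X)$ is algebraic.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Thm. 2.1]{Nak}, an elliptic fibration of manifolds with a section has a birational morphism $\mu\colon X\to W$ onto a Weierstrass fibration $\pi\colon W\to B$. The variety $W$ is normal and Gorenstein, with $K_W=\pi^*(K_B+L)$. Since $K_X$ is trivial, so is $K_W=\mu_*K_X$. Hence $L=-K_B$ and $\mu$ is crepant, so that $W$ has canonical singularities. Finally $T^k(B)=0$ for $k\ge1$ by Lemma~\ref{lem.mumford}. We conclude by Corollary~\ref{cor.weierstrass} and Lemma~\ref{lem.dictionary}.
\end{proof}

\begin{remark}
The bound on $k$ is sharp, since $H^{d,0}(X)\subseteq T^d(X)\otimes\C$. When $W$ is smooth and $L$ is ample, the corollary is an instance of the usual weak Lefschetz theorem. Its content concerns the cohomology created by the singularities of $W$.
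\end{remark}

\section{The third cohomology group of a hyperk\"ahler manifold}\label{sec.forms}

From now on $X$ is a projective hyperk\"ahler manifold of dimension $2n\ge4$. Thus $X$ is simply connected and $H^{2,0}(X)$ is spanned by a symplectic form $\sigma$. There are no holomorphic forms of odd degree. We denote by $q$ the Beauville-Bogomolov form on $H^2(X)$. It has Lorentzian signature on $H^{1,1}(X,\R)$, which is orthogonal to $\sigma$, and $q(\sigma+\bar\sigma)>0$.

We shall use the following facts, due to Verbitsky \cite{Ve} and to Looijenga and Lunts \cite[Sec. 4]{LL}.

\begin{theorem}\label{thm.LLV}
Let $x\in H^2(X,\R)$ with $q(x)\ne0$. Then cup product $L_x$ with $x$ satisfies the hard Lefschetz theorem, and so has a dual operator $\Lambda_x$. The Lie algebra generated by all the $L_x$ and $\Lambda_x$ contains a copy of $\mathfrak{so}(H^2(X,\R),q)$ which acts on $H^*(X,\R)$ by derivations of degree $0$, extending its standard action on $H^2$. This copy contains the Weil operator, i.e., multiplication by $i(r-s)$ on $H^{r,s}(X)$.
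\end{theorem}

The next relation is of Fujiki type, cf. \cite{OG,Vo22}. We include the proof.

\begin{lemma}\label{lem.fujiki}
There are alternating forms $\omega_x$ on $H^3(X,\R)$, depending linearly on $x\in H^2(X,\R)$, such that
\[ \int_Xa\,b\,x^{2n-3}=\omega_x(a,b)\,q(x)^{n-2}.\]
The form $\omega_x$ is nondegenerate if $q(x)\ne0$. If $q(x,y)=0$, then
\begin{equation}\label{equ.polarized}
(2n-3)\int_Xa\,b\,x\,y^{2n-4}=\omega_x(a,b)\,q(y)^{n-2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $a,b$ and consider the polynomial $F(x)=\int_Xab\,x^{2n-3}$. Let $\tau$ be the class of a symplectic form on a small deformation of $X$. For the Hodge filtration of this deformation $a,b\in F^1H^3$, and therefore $ab\,\tau^n\in F^{2n+2}H^{2n+6}=0$. It follows that all the derivatives of $F$ of order $\le n-3$ vanish at $\tau$.

By the local Torelli theorem the classes $\tau$ fill a nonempty open subset of the irreducible quadric $q=0$. Hence $q^{n-2}$ divides $F$, and the quotient has degree one. Nondegeneracy follows from Theorem~\ref{thm.LLV}. Equation \eqref{equ.polarized} is the derivative of the first formula at $y$ in the direction $x$.
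\end{proof}

\begin{lemma}\label{lem.definite}
If $x\in H^{1,1}(X,\R)$ and $q(x)>0$, then the Hermitian form $i\,\omega_x(a,\bar b)$ is definite on $H^{2,1}(X)$.
\end{lemma}

\begin{proof}
We have $H^3(X,\C)=H^{2,1}\oplus H^{1,2}$, and both summands are $\omega_x$-isotropic for reasons of type. So the Hermitian form is nondegenerate, and its signature is locally constant in $x$. The cone $q>0$ in $H^{1,1}(X,\R)$ has two opposite connected components, one of which contains the K\"ahler classes. For a K\"ahler class all of $H^3$ is primitive, since $b_1(X)=0$, and the form is definite by the Hodge-Riemann relations.
\end{proof}

\section{The Abel-Jacobi map of rational curves}

By a \emph{ruled surface} we mean a smooth projective surface birational to $C\times\PP^1$ for some curve $C$. A class in $H^3(P)$ is said to vanish on ruled surfaces if its pullback by every morphism from a ruled surface to $P$ is zero.

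\begin{lemma}\label{lem.ruled}
Let $B$ be a manifold of positive dimension. Let $P$ be obtained from $B\times\PP^1$ by a sequence of blow-ups with smooth centres, and let $p\colon P\to B$ be the projection. If $a\in H^3(P)$ vanishes on ruled surfaces, then $a\in p^*H^3(B)$.
\end{lemma}

\begin{proof}
We argue by induction on the number of blow-ups. If there are none, then
\[ H^3(P)=H^3(B)\oplus\bigl(H^1(B)\otimes H^2(\PP^1)\bigr).\]
Restrict to $C\times\PP^1$, where $C\subseteq B$ is a smooth curve such that $H^1(B)\to H^1(C)$ is injective. This kills the first summand and is injective on the second.

Now let $\tau\colon P\to P'$ be the last blow-up, with connected centre $Z$ and exceptional divisor $j\colon E\hookrightarrow P$. We can write
\[ a=\tau^*a'+j_*(b|_E),\qquad a'\in H^3(P'),\quad b\in H^1(Z).\]
If $b\ne0$, choose a smooth curve $C\subseteq Z$ with $b|_C\neq0$ and a rank two subbundle of $N_{Z|P'}|_C$. Its projectivization is a ruled surface $S\subseteq E$. Since $H^3(C)=0$, we get $a|_S=b|_S\cdot[E]|_S$. This is nonzero, because $E$ has degree $-1$ on the fibres of $S\to C$. Therefore $b=0$.

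Every morphism from a ruled surface to $P'$ lifts to $P$ after blowing up the surface. If its image is contained in $Z$, one uses a rational section of the pulled back projective bundle. Pullback by a blow-up is injective, so $a'$ vanishes on ruled surfaces, and the induction hypothesis applies.
\end{proof}

\begin{theorem}\label{thm.A}
Let $X$ be a projective hyperk\"ahler manifold of dimension $2n\ge4$. Assume that there are uniruled prime divisors $D_i$ and real numbers $c_i$ such that $x=\sum c_i[D_i]$ satisfies $q(x)>0$. Then $J^{2n-1}(X)$ is generated by the Abel-Jacobi images of finitely many one-parameter families of rational curves. In particular
\[ J^{2n-1}_{\alg}(X)=J^{2n-1}(X).\]
\end{theorem}

\begin{proof}
Let $K\subseteq H^3(X)$ be the Hodge substructure of classes vanishing on ruled surfaces, and let $a\in K^{2,1}$. Set $y=\sigma+\bar\sigma$.

Fix $D=D_i$. There are a manifold $B$ of dimension $2n-2$ and a dominant rational map $B\times\PP^1\dashrightarrow D$, of some finite degree $\delta$. Resolving its indeterminacy by blow-ups with smooth centres, we get morphisms
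\[ B\xleftarrow{\;p\;}P\xrightarrow{\;e\;}X,\qquad e_*[P]=\delta[D].\]
By Lemma~\ref{lem.ruled}, the classes $e^*a$ and $e^*\bar a$ are pulled back from $B$. So is $e^*y$, since $H^{2,0}(P)=p^*H^{2,0}(B)$. The product $a\bar a\,y^{2n-4}$ has degree $4n-2>2\dim B$, and therefore
\[ \delta\int_Xa\,\bar a\,[D]\,y^{2n-4}=\int_Pe^*\bigl(a\,\bar a\,y^{2n-4}\bigr)=0.\]
As $q([D],y)=0$ and $q(y)>0$, equation \eqref{equ.polarized} gives $\omega_{[D]}(a,\bar a)=0$. By linearity $\omega_x(a,\bar a)=0$, and so $a=0$ by Lemma~\ref{lem.definite}. Since $h^{3,0}(X)=0$, we have proved that $K=0$.

Dually, $H^{4n-3}(X)$ is the sum of the Gysin images of $H^1(S_j)$ for finitely many ruled surfaces $S_j\to X$. We may discard those with $b_1=0$. Each of the others has a ruling $S_j\to C_j$, with $H^1(S_j)=H^1(C_j)$. Hence $\prod_j\Pic^0(C_j)\to J^{2n-1}(X)$ is surjective, and this is the Abel-Jacobi map of the images of the fibres of the rulings.
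\end{proof}

\begin{corollary}\label{cor.family}
Consider a smooth family of polarized hyperk\"ahler manifolds over a connected base. Assume that one fibre contains a uniruled prime divisor whose class is proportional to the polarization. Then the conclusion of Theorem~\ref{thm.A} holds for every fibre.
\end{corollary}

\begin{proof}
We use the following consequence of semiregularity, due to Ran \cite{Ran} and to Charles, Mongardi and Pacienza \cite[Sec. 3]{CMP}; cf. also \cite{AV}. The curves ruling such a divisor deform along every polarized deformation and continue to cover a divisor. As a result, every fibre contains a nonzero effective divisor with uniruled components whose class is proportional to the polarization. This class has positive square, so Theorem~\ref{thm.A} applies.
\end{proof}

\section{Reflections and the coniveau of the odd cohomology}\label{sec.reflections}

A prime divisor $D\subset X$ is called \emph{exceptional} if $q(D)<0$. We denote by $s_D$ the reflection of $H^2(X)$ in the class of $D$.

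\begin{definition}
A graded ring automorphism $r$ of $H^*(X)$ is \emph{generically trivial} if there is a dense open subset $U\subseteq X$ such that $r(a)|_U=a|_U$ for every $a\in H^*(X)$.
\end{definition}

Generically trivial automorphisms form a group, and they satisfy
\begin{equation}\label{equ.trivial}
(r-\Id)H^k(X)\subseteq N^1H^k(X).
\end{equation}

We recall three results on a prime exceptional divisor $D\subset X$.
\begin{enumerate}
\item[(a)] There are a projective hyperk\"ahler manifold $X'$ birational to $X$ and a birational morphism $\pi\colon X'\to Y$ onto a normal projective variety, whose exceptional locus is the strict transform $D'$ of $D$ \cite[Prop. 1.4]{Dr}.

\item[(b)] The closure of the graph of $X\dashrightarrow X'$ can be completed to a cycle inducing an isomorphism of integral cohomology rings. The added components have projections of codimension at least $2$ in $X$ and in $X'$ \cite[Cor. 2.7]{Hu}, \cite[Thm. 3.1]{Ma11}.

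\item[(c)] The map $\pi$ extends to a morphism of Kuranishi families $\nu\colon\mathcal X'\to\mathcal Y$ over a finite map $\phi\colon\Def(X')\to\Def(Y)$. The map $\nu_t$ is an isomorphism for $t$ outside a proper analytic subset \cite[Thm. 2.2]{Nam}. Moreover, let $s$ be the involution of $\Def(X')$ induced by $s_{D'}$ through the local Torelli theorem. Then $\phi\circ s=\phi$; see \cite[Thm. 1.4]{Ma10} and \cite[Sec. 3]{Ma13}.
\end{enumerate}

\begin{lemma}\label{lem.reflection}
For every prime exceptional divisor $D$, the reflection $s_D$ is integral and extends to a generically trivial automorphism of $H^*(X)$.
\end{lemma}

\begin{proof}
The isomorphism in (b) commutes with restriction to a common dense open subset. On $H^2$ it is the isometry given by strict transform. Hence we may assume $X=X'$.

Consider the fibre product $\mathcal Z=\mathcal X\times_{\mathcal Y}s^*\mathcal X$ over $\Def(X)$, whose fibre over $t$ is $X_t\times_{Y_{\phi(t)}}X_{s(t)}$. For $t$ outside a proper analytic subset, this is the graph of an isomorphism $X_t\to X_{s(t)}$. Identifying the cohomology of all the fibres with $H^*(X)$, we obtain an automorphism $r$ of the integral cohomology ring. It is independent of $t$, because the complement of a proper analytic subset of $\Def(X)$ is connected.

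Specializing the graphs to $t=0$ along a general disc, we see that $r$ is induced by a cycle $\Gamma$ supported on $X\times_YX$. The morphism of families $\mathcal X\to\phi^*\mathcal Y$ is an isomorphism near the points of $U=X\setminus D$. Thus the restriction of $\Gamma$ to $U\times X$ is the diagonal, with multiplicity one. So $r$ is generically trivial.

By construction, $r$ and $s_D$ induce the same map on an open subset of the period quadric. Therefore they are proportional on $H^2(X)$. By \eqref{equ.trivial}, $r(\sigma)-\sigma$ has type $(1,1)$. Since $s_D(\sigma)=\sigma$, the constant of proportionality is $1$.
\end{proof}

We call an isometry $\gamma$ of $H^2(X,\R)$ \emph{hyperbolic} if it acts on a plane of signature $(1,1)$ with eigenvalues $\lambda>1$ and $\lambda^{-1}$, and is the identity on the orthogonal complement.

\begin{lemma}\label{lem.hyperbolic}
Let $D_1,\dots,D_l$ be prime exceptional divisors. Assume that their real span $V$ contains a class $x$ with $q(x)>0$. Then the group $G$ generated by the reflections $s_{D_i}$ contains a hyperbolic isometry.
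\end{lemma}

\begin{proof}
The space $V\subseteq H^{1,1}(X,\R)$ is nondegenerate and Lorentzian. Reflections in negative vectors preserve each component of its positive cone. Let $R\subset V$ be the union of the $G$-orbits of the classes $[D_i]$. It consists of integral classes whose squares take finitely many values.

Suppose that $q(\alpha,\beta)^2\le q(\alpha)q(\beta)$ for all $\alpha,\beta\in R$. Then the numbers $q(\alpha,D_i)$ are bounded, so $R$ is finite, and $G$ acts on $V$ through a finite group. The average of $x$ over this group is an invariant vector of positive square. It is orthogonal to every $[D_i]$, contradicting the nondegeneracy of $V$.

Hence some $\alpha,\beta\in R$ span a plane of signature $(1,1)$. The reflections in $\alpha$ and $\beta$ belong to $G$, and their product is hyperbolic.
\end{proof}

\begin{lemma}\label{lem.eigenvalues}
Let $r$ be a graded ring automorphism of $H^*(X)$ which acts on $H^2(X,\R)$ as a hyperbolic isometry. Then $r-\Id$ is invertible on $H^k(X)$ for every odd $k$.
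\end{lemma}

\begin{proof}
Write $r|_{H^2}=\exp(u\log\lambda)$. Here $u\in\mathfrak{so}(H^2(X,\R),q)$ has eigenvalues $1,-1$ on a plane and vanishes on its orthogonal complement. We let $u$ act on $H^*(X,\R)$ as in Theorem~\ref{thm.LLV}.

Let $w$ be the Weil operator divided by $2i$. On $H^2(X,\C)$ it has eigenvalues $1,-1$ on $\sigma,\bar\sigma$ and vanishes on their orthogonal complement. By Witt's theorem, and since $b_2\ge3$, the elements $u$ and $w$ are conjugate under $\mathrm{SO}(H^2(X,\C))$. The Lie algebra action integrates to the spin group, so they are also conjugate as endomorphisms of $H^k(X,\C)$. Hence $u$ is diagonalizable on $H^k(X,\R)$, with eigenvalues in $k/2+\Z$.

Now $\kappa=r\circ\exp(-u\log\lambda)$ is a graded automorphism of the ring $H^*(X,\R)$ which is the identity on $H^2$. It commutes with every $L_x$, hence with every $\Lambda_x$, and hence with $u$ and $w$. It is the identity on $H^{4n}$, which is spanned by a power of a K\"ahler class. Therefore $\kappa$ preserves the Hodge and Lefschetz decompositions and the Hodge-Riemann forms, so its eigenvalues have absolute value $1$.

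Since $\kappa$ commutes with $u$, the eigenvalues of $r$ on $H^k$ have absolute value $\lambda^j$ with $j\in k/2+\Z$. For odd $k$ none of them equals $1$.
\end{proof}

\begin{theorem}\label{thm.B}
Let $X$ be a projective hyperk\"ahler manifold. Assume that some linear combination of prime exceptional divisors has positive Beauville-Bogomolov square. Then
\[ H^k(X)=N^1H^k(X)\qquad\text{for every odd }k.\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem.reflection} and \ref{lem.hyperbolic}, there is a generically trivial automorphism $r$ which is hyperbolic on $H^2$. For odd $k$, Lemma~\ref{lem.eigenvalues} and \eqref{equ.trivial} give $H^k(X)=(r-\Id)H^k(X)\subseteq N^1H^k(X)$.
\end{proof}

Since $h^{k,0}(X)=0$ for odd $k$, this is the generalized Hodge conjecture in coniveau one for all the odd cohomology groups of $X$. We end with its consequences in degree $3$. The deduction of (3) from (1) below is Voisin's argument for manifolds of Kummer type \cite{Vo22}.

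\begin{corollary}\label{cor.B}
Let $X$ be as in Theorem~\ref{thm.B}, of dimension $2n\ge4$, and let $h$ be an ample class. Then:
\begin{enumerate}
\item $J^2_{\alg}(X)=J^2(X)$;
\item the inverse of $h^{2n-3}\colon H^3(X)\to H^{4n-3}(X)$ is induced by an algebraic cycle on $X\times X$;
\item if $b_3(X)\ne0$, there are a smooth projective curve $C$, possibly disconnected, and an algebraic correspondence inducing an injection $T^2(X)\to H^2(C\times C)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (1) follows from Lemma~\ref{lem.dictionary}. It provides a curve $C$ and a cycle $Z\in\CH^2(C\times X)$ such that $Z_*\colon H^1(C)\to H^3(X)$ is surjective.

(2) The transpose $Z^*\colon H^{4n-3}(X)\to H^1(C)$ is injective, and its image is the orthogonal complement of $\ker Z_*$. The cup product on $H^1(C)$ is nondegenerate on every Hodge substructure. Hence $\varphi=Z_*Z^*\colon H^{4n-3}(X)\to H^3(X)$ is an isomorphism induced by a cycle. The inverse of the automorphism $\psi=\varphi\circ h^{2n-3}$ of $H^3(X)$ is a polynomial in $\psi$, and $\psi^{-1}\varphi$ is the required inverse.

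(3) Let $p_{13},p_{23}\colon C\times C\times X\to C\times X$ be the projections. The cycle $p_{13}^*Z\cdot p_{23}^*Z\cdot h^{2n-4}$ induces a morphism of Hodge structures $\theta\colon T^2(X)\to H^2(C\times C)$. Every $x\in T^2(X)\otimes\R$ satisfies $q(x,h)=0$. By \eqref{equ.polarized}, for $\alpha,\beta\in H^1(C)$ we have
\[ \int_{C\times C}\theta(x)\,(\alpha\times\beta)=\pm\frac{q(h)^{n-2}}{2n-3}\;\omega_x(Z_*\alpha,Z_*\beta).\]
For $x=\sigma+\bar\sigma$ the form $\omega_x$ is nondegenerate on $H^3\neq0$, and so $\theta(x)\neq0$. Thus $\ker\theta$ is a Hodge substructure of type $(1,1)$. By the Lefschetz $(1,1)$ theorem it is contained in $T^2(X)\cap N^1H^2(X)$, which vanishes by Corollary~\ref{cor.generic}.
\end{proof}

\end{document}
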